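\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\divg}{\operatorname{div}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\textnormal{in}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\allowdisplaybreaks

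\titleformat{\section}[block]{\centering\scshape\large}{\thesection.}{0.3\baselineskip}{}
\titleformat{\subsection}[block]{\bfseries}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\itshape}{\normalfont\thesubsubsection.}{.5em}{}[.]

\title{WKB analysis of the Logarithmic Nonlinear Schr\"odinger Equation:\\ vacuum at infinity and sharp time of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semiclassical limit of the logarithmic Schr\"odinger equation towards the isothermal Euler system, in any dimension. We remove the decay assumption from Ferriere's analytic Cauchy theory, and show that for small data with radius of analyticity $\delta$ it holds almost up to the time $\delta/\sqrt{|\lambda|}$. In the focusing case this time is sharp: the limit can fail at every later time, for data independent of the semiclassical constant, although the Euler solution is global and analytic. We also justify the WKB expansion, with an exponentially small error, for a class of analytic data of finite mass which allows Gaussian decay. In the defocusing case we remove analyticity: the wave function is approximated at the optimal rate, in the presence of vacuum at infinity, as long as the Euler solution remains regular.
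\end{abstract}

\section{Introduction}

\subsection{Setting}

We consider the \textit{Logarithmic Nonlinear Schr\"odinger Equation} (logNLS) with WKB data,
\begin{equation}\label{eq:nls}
 i\eps\partial_t u^\eps+\frac{\eps^2}{2}\Delta u^\eps=\lambda u^\eps\ln|u^\eps|^2,\qquad u^\eps(0)=e^{\frac{\psi_\ini}{2}+i\frac{\phi_\ini}{\eps}},
\end{equation}
where $x\in\R^d$, $d\ge1$, $\lambda\in\R\setminus\{0\}$, $0<\eps\le1$, and $\psi_\ini,\phi_\ini$ are real. The model goes back to \cite{BM}. For its Cauchy problem and its dynamics we refer to \cite{CH,CG,HO} and to the survey \cite{Car}. As $\eps\to0$, one expects $u^\eps$ to be close to
\begin{equation*}
 U^\eps\coloneqq e^{\frac{\psi}{2}+i\frac{\phi}{\eps}},
\end{equation*}
where $(\psi,\phi)$ has the data $(\psi_\ini,\phi_\ini)$ and solves
\begin{equation}\label{eq:euler}
 \partial_t\psi+\nabla\phi\cdot\nabla\psi+\Delta\phi=0,\qquad \partial_t\phi+\tfrac12|\nabla\phi|^2+\lambda\psi=0 .
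\end{equation}
This is the isothermal Euler system for the density $\rho=e^\psi$ and the velocity $v=\nabla\phi$. It is hyperbolic if $\lambda>0$ (defocusing case) and elliptic if $\lambda<0$ (focusing case).

This paper deals with three questions. How fast may the density vanish at infinity? Must the data be analytic? Does the approximation last as long as the solution to \eqref{eq:euler} is regular? We reach Gaussian decay for both signs of $\lambda$, and we show that the answers to the last two questions depend on this sign.

\subsection{The WKB analysis for NLS and logNLS}

For smooth nonlinearities, the WKB approximation was justified for short times and analytic data by P.~G\'erard \cite{Ger} and L.~Thomann \cite{Tho}. The defocusing case in Sobolev spaces is due to E.~Grenier \cite{Gre}, with extensions in \cite{AC,CR}. Convergence of the density and of the momentum also follows from modulated energy or relative entropy estimates \cite{LZ,GT,BGL}.

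The logarithm is singular at vacuum, and less is known for \eqref{eq:nls}. R.~Carles and A.~Nouri \cite{CN} treated explicit Gaussian solutions and, for $\lambda>0$, data of finite regularity with a density bounded away from zero. Wigner measures of general solutions with $\lambda>0$ are studied in \cite{Fer21}. Recent results on coherent states (see \cite{CuH} and its references) concern a nonlinearity which is weaker by at least a factor $\eps$.

The closest work, and our starting point, is that of G.~Ferriere \cite{Fer}. For any $\lambda\ne0$, he assumes that $\nabla\psi_\ini$ and $\nabla\phi_\ini$ belong to an analytic space built on $L^2$. His main theorem gives existence on a short time interval independent of $\eps$, together with convergence rates. The density may vanish at infinity, but only slowly. Indeed, $\nabla\psi_\ini\in L^2$ forces $\psi_\ini=o(|x|^{1/2})$ if $d=1$, and an infinite mass if $d\ge2$ (Lemma \ref{lem:data}). To our knowledge, the wave function had not been approximated for any datum of finite mass in dimension $d\geq 2$, apart from Gaussians and tensor products of one-dimensional data.

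\subsection{Transformation of the equation}

We write $a\cdot b=\sum a_jb_j$, also for complex vectors, and
\begin{equation*}
 Q(\psi)\coloneqq\tfrac14\Delta\psi+\tfrac18\nabla\psi\cdot\nabla\psi=\tfrac12e^{-\psi/2}\Delta e^{\psi/2}.
\end{equation*}
If $\Psi,\Phi$ are real and $U=e^{\Psi/2+i\Phi/\eps}$, then
\begin{gather}
 i\eps\partial_tU+\frac{\eps^2}{2}\Delta U-\lambda U\ln|U|^2=\Bigl(\frac{i\eps}{2}\mathsf R_1-\mathsf R_2\Bigr)U,\label{eq:res}\\
 \mathsf R_1\coloneqq\partial_t\Psi+\nabla\Phi\cdot\nabla\Psi+\Delta\Phi,\qquad
 \mathsf R_2\coloneqq\partial_t\Phi+\tfrac12\nabla\Phi\cdot\nabla\Phi+\lambda\Psi-\eps^2Q(\Psi).\notag
\end{gather}
Following \cite{Gre,Fer}, one may instead take $\psi^\eps$ complex and $\phi^\eps$ real. Then $e^{\psi^\eps/2+i\phi^\eps/\eps}$ solves \eqref{eq:nls} as soon as
\begin{equation}\label{sys:wkb}
 \left\{\begin{aligned}
 &\partial_t\psi^\eps+v^\eps\cdot\zeta^\eps+\divg v^\eps=\tfrac{i\eps}{2}\bigl(\divg\zeta^\eps+\tfrac12\zeta^\eps\cdot\zeta^\eps\bigr),\\
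 &\partial_t\phi^\eps+\tfrac12v^\eps\cdot v^\eps+\lambda\Re\psi^\eps=0,
 \end{aligned}\right.
\end{equation}
where $W^\eps=(\zeta^\eps,v^\eps)\coloneqq(\nabla\psi^\eps,\nabla\phi^\eps)$. This pair satisfies the closed system
\begin{equation}\label{sys:W}
 \left\{\begin{aligned}
 &\partial_t\zeta^\eps+\Delta v^\eps-\tfrac{i\eps}{2}\Delta\zeta^\eps=\nabla\bigl(\tfrac{i\eps}{4}\zeta^\eps\cdot\zeta^\eps-v^\eps\cdot\zeta^\eps\bigr),\\
 &\partial_tv^\eps+\lambda\Re\zeta^\eps=-\tfrac12\nabla(v^\eps\cdot v^\eps).
 \end{aligned}\right.
\end{equation}
On gradient fields, this is the system of \cite{Fer}, except that $\zeta^\eps\cdot\zeta^\eps$ carries another numerical coefficient there. Our estimates on $W^\eps$ hold with either value.

\subsection{Main results}

\subsubsection{Notations}

Let $\jx=(1+|x|^2)^{1/2}$ and $c_\lambda=\sqrt{|\lambda|}$. Fix a real even $\chi\in\mathcal C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\chi(\cdot-k)=1$. For $p\in\{2,\infty\}$, set
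\begin{equation*}
 \Box_k\coloneqq\chi(D-k),\qquad\omega_k\coloneqq|k|+\sqrt d,\qquad[f]_k\coloneqq\max_\pm\norm{\Box_{\pm k}f}_{L^p}.
\end{equation*}
For a vector field, $[f]_k$ is summed over the components. The space $\mathcal H^{m,p}_\delta$ is defined by the norm
\begin{equation*}
 \norm f_{m,\delta}^2\coloneqq\sum_{k\in\mathbb Z^d}\omega_k^{2m}e^{2\delta\omega_k}[f]_k^2 .
\end{equation*}
It is a modulation space with an exponential weight, as in \cite{WZG}. For $p=2$ it is the space $\mathcal H^m_\delta=\{\langle\xi\rangle^me^{\delta\langle\xi\rangle}\hat f\in L^2\}$ of \cite{Fer}. For $p=\infty$ it contains every bounded holomorphic function on a tube $\{|\Im z|<\delta'\}$ with $\delta'>\delta$ (Lemma \ref{lem:data}).

For a pair $W=(\zeta,v)$ we use the same formula with $[W]_k\coloneqq c_\lambda[\zeta]_k+\omega_k[v]_k$, which gives a norm on $\mathcal H^{m,p}_\delta\times\mathcal H^{m+1,p}_\delta$. Given $T$ and a function $\delta(t)$, let
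\begin{equation*}
 \mathcal E_m(W)\coloneqq\sup_{0\le t\le T}\norm{W(t)}_{m,\delta(t)}+\Bigl(\int_0^T\norm{W(t)}_{m+\frac12,\delta(t)}^2\diff t\Bigr)^{1/2}.
\end{equation*}
Finally, $\mathcal X\coloneqq\{f\in L^2:\jx^{-1}\nabla f\in L^2\}$, and $L^\infty_TX$ stands for $L^\infty((0,T),X)$. The solution to \eqref{eq:nls} with data in $H^1$, $1+H^1$ or $L^2$ is defined in Section \ref{sec:stab}.

\subsubsection{Main result on $(\zeta^\eps,v^\eps)$}

In this paragraph the data may depend on $\eps$.

\begin{assump}\label{ass:1}
Let $p\in\{2,\infty\}$, $\ell>\frac d2$, $\delta_\ini>0$ and $R>0$. For all $\eps\in[0,1]$, the real data are such that $W^\eps_\ini=(\nabla\psi^\eps_\ini,\nabla\phi^\eps_\ini)$ satisfies $\norm{W^\eps_\ini}_{\ell,\delta_\ini}\le R$.
\end{assump}

\begin{theorem}\label{th:main}
There is $C_0=C_0(d,\ell,\lambda,\delta_\ini)$ such that the following holds under Assumption \ref{ass:1}, with
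\begin{equation*}
 M\coloneqq\sqrt{|\lambda|}+C_0R,\qquad\delta(t)\coloneqq\delta_\ini-Mt,\qquad T\coloneqq\delta_\ini/M,
\end{equation*}
and with $C$ independent of $\eps\in[0,1]$.
\begin{itemize}
\item System \eqref{sys:W} has a unique solution with data $W^\eps_\ini$ and $\mathcal E_\ell(W^\eps)<\infty$. It satisfies $\mathcal E_\ell(W^\eps)\le C$, and it is the gradient of a smooth solution $(\psi^\eps,\phi^\eps)$ to \eqref{sys:wkb} with data $(\psi^\eps_\ini,\phi^\eps_\ini)$.
\item For every $\theta\in(0,1]$,
\begin{equation*}
 \mathcal E_{\ell-\theta}(W^\eps-W^0)\le C\bigl(\eps^\theta+\norm{W^\eps_\ini-W^0_\ini}_{\ell-\theta,\delta_\ini}\bigr).
\end{equation*}
\item Suppose that $\ell\ge1$ and that the data do not depend on $\eps$, and let $(\psi,\phi)=(\psi^0,\phi^0)$. For $\eps>0$, the solution $u^\eps=e^{\psi^\eps/2+i\phi^\eps/\eps}$ to \eqref{eq:nls} satisfies
\begin{equation*}
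 |u^\eps-U^\eps|\le C\eps\,|U^\eps|\qquad\text{on }[0,T]\times\R^d .
\end{equation*}
\end{itemize}
\end{theorem}

\begin{rem}
The main theorem of \cite{Fer} corresponds to $p=2$ and $\theta\in\{\frac12,1\}$, with the additional condition $\ell>\frac{d+1}2$ when $\theta=1$. Its proof uses a rate $M\ge3|\lambda|+\frac12$, however small the data are. The case $p=\infty$ requires no decay of the gradients. It includes periodic data and the densities $e^{-\jx}$ and $\jx^{-\alpha}$, in every dimension.
\end{rem}

\subsubsection{Sharpness in the focusing case}

As $R\to0$, the time $T$ tends to $\delta_\ini/\sqrt{|\lambda|}$. One might hope to go further when the solution to \eqref{eq:euler} remains analytic. For $\lambda<0$ this is impossible, even in the class of \cite{Fer}.

\begin{theorem}\label{th:fail}
Let $\lambda<0$, $\delta_\ini\ge0$ and $\ell\ge0$. There exist real $\psi_\ini,\phi_\ini\in\bigcap_m\mathcal H^{m,2}_{\delta_\ini}$, independent of $\eps$ and arbitrarily small in $\mathcal H^{\ell,2}_{\delta_\ini}$, with the following properties.
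\begin{itemize}
\item System \eqref{eq:euler} has a smooth solution on $[0,\infty)\times\R^d$ with these data, and $\psi(t),\nabla\phi(t)$ belong to $\bigcap_m\mathcal H^{m,2}_{\delta_\ini+c_\lambda t/2}$ for all $t\ge0$.
\item For every $t>\delta_\ini/\sqrt{|\lambda|}$, the solution to \eqref{eq:nls} satisfies
\begin{equation*}
 \limsup_{\eps\to0}\ \sup_{y\in\R^d}\int_{|x-y|<1}\bigl||u^\eps(t,x)|^2-e^{\psi(t,x)}\bigr|\diff x>0 .
\end{equation*}
\end{itemize}
\end{theorem}

Thus $|u^\eps(t)|^2-\rho(t)$ tends to zero in no $L^q(\R^d)$, $1\le q\le\infty$. The case $\delta_\ini=0$ shows that analyticity cannot be replaced by $H^\infty$ regularity when $\lambda<0$, even for short times and even if the limit system has a smooth solution. In this respect the obstruction differs from the known ill-posedness of elliptic systems such as \eqref{eq:euler} \cite{Met,LNT}.

\subsubsection{Semiclassical limit with quadratic growth}

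Assumption \ref{ass:1} excludes Gaussian tails, which are those of the solitons and of the large time profile of logNLS (see \cite{Car}). The next assumption allows them.

\begin{assump}\label{ass:2}
$e^{\psi_\ini}\in L^1$, and for some $\delta>0$ the functions $\psi_\ini,\phi_\ini$ extend holomorphically to $\{z=x+iy:|y|<\delta\jx\}$, where they are $O(1+|z|^2)$.
\end{assump}

\begin{theorem}\label{th:gauss}
Let $\lambda\ne0$. Under Assumption \ref{ass:2}, there are $T>0$ and smooth real functions $(\Psi^\eps,\Phi^\eps)$ and $(\psi^{(j)},\phi^{(j)})_{j\ge0}$ on $[0,T]\times\R^d$ such that $(\psi,\phi)=(\psi^{(0)},\phi^{(0)})$ solves \eqref{eq:euler} with data $(\psi_\ini,\phi_\ini)$, and the following holds for $\eps\in(0,1]$.
\begin{itemize}
\item We have $\norm{u^\eps-e^{\Psi^\eps/2+i\Phi^\eps/\eps}}_{L^\infty_TL^2}\le Ce^{-1/\eps}$ and, for all $J\ge0$ and $\alpha\in\mathbb N^d$,
\begin{equation}\label{eq:expansion}
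 \Bigl|\partial_x^\alpha\Bigl((\Psi^\eps,\Phi^\eps)-\sum_{j<J}\eps^{2j}(\psi^{(j)},\phi^{(j)})\Bigr)\Bigr|\le C_{J,\alpha}\,\eps^{2J}\jx^{2-|\alpha|}.
\end{equation}
\item At leading order,
\begin{equation*}
 \norm{u^\eps-U^\eps}_{L^\infty_TL^2}\le C\norm{\min(1,\eps\jx^2)\,e^{\psi_\ini/2}}_{L^2}.
\end{equation*}
The error therefore tends to zero, and it is $O(\eps)$ if $\jx^4e^{\psi_\ini}\in L^1$. It is never $o(\eps)$.
\end{itemize}
\end{theorem}

\subsubsection{Semiclassical limit without analyticity}

For $\lambda>0$, we start from a classical solution to \eqref{eq:euler} on an arbitrary interval $[0,T]$. We write $D_t=\partial_t+\nabla\phi\cdot\nabla$ and $Q=Q(\psi)$.

\begin{assump}\label{ass:3}
The real pair $(\psi,\phi)$ is of class $\mathcal C^3\times\mathcal C^4$ and solves \eqref{eq:euler} on $[0,T]\times\R^d$. The functions $\nabla^2\phi$ and $\jx^{-1}\nabla\psi$ are bounded, and for some $\kappa>0$,
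\begin{equation*}
 \sup_{0\le t\le T}\int\rho\,\bigl(\cosh(\kappa G)-1\bigr)\diff x<\infty,\qquad G\coloneqq|Q|+|D_tQ| .
\end{equation*}
\end{assump}

These bounds hold, for instance, if $\nabla^2\psi,\nabla^2\phi,\nabla^3\phi,\nabla^4\phi$ are bounded and $\jx^\alpha e^{\psi_\ini}\in L^1$ for some $\alpha>0$ (Lemma \ref{lem:suff}).

\begin{theorem}\label{th:defoc}
Let $\lambda>0$ and $\eps^2\le\lambda\kappa/2$. Under Assumption \ref{ass:3}, \eqref{eq:nls} has a unique solution in $U^\eps+L^\infty_T\mathcal X$. For $t\in[0,T]$, with $C$ independent of $\eps$,
\begin{equation*}
 \norm{u^\eps-U^\eps}_{L^2}+\norm{\sqrt\rho\,\nabla(u^\eps/U^\eps)}_{L^2}\le C\eps,\qquad\norm{\,|u^\eps|-\sqrt\rho\,}_{L^2}\le C\eps^2 .
\end{equation*}
\end{theorem}

\begin{cor}\label{cor:defoc}
Let $\lambda>0$ and let $k>\frac d2+3$ be an integer. Assume one of the following:
\begin{itemize}
\item[(a)] $\nabla\psi_\ini,\nabla\phi_\ini\in H^k$ and $\psi_\ini$ is bounded from above;
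\item[(b)] $\nabla\psi_\ini,\nabla\phi_\ini\in\mathcal C_b^k$ and $e^{\psi_\ini}\in L^1$;
\item[(c)] $\psi_\ini,\phi_\ini$ are $\mathcal C_c^\infty$ perturbations of polynomials of degree at most $2$, and $e^{\psi_\ini}\in L^1$.
\end{itemize}
Then \eqref{eq:euler} has a solution on a maximal interval $[0,T^*)$, in the corresponding class described in Section \ref{sec:data}, and Theorem \ref{th:defoc} applies for every $T<T^*$.
\end{cor}

The rate $\eps$ in Theorem \ref{th:defoc} is optimal, since Gaussian data are also covered by Theorem \ref{th:gauss}.

\begin{rem}
Some questions remain open. For $\lambda<0$ and large data, we do not identify the exact time of validity. The data of Theorem \ref{th:fail} have infinite mass, and convergence on a fixed compact set is not excluded for them. Theorems \ref{th:gauss} and \ref{th:defoc} do not assert that $u^\eps$ has no zeros.
\end{rem}

\subsection{Outline}

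Theorem \ref{th:main} is proved in Section \ref{sec:cauchy}. Section \ref{sec:stab} gathers the facts on \eqref{eq:nls} used afterwards. Theorems \ref{th:fail}, \ref{th:gauss} and \ref{th:defoc} are proved in Sections \ref{sec:fail}, \ref{sec:gauss} and \ref{sec:defoc}, which are independent of one another. Section \ref{sec:data} examines the assumptions and contains the proof of Corollary \ref{cor:defoc}.

\section{Cauchy problem}\label{sec:cauchy}

In this section, we prove Theorem \ref{th:main}. The linear part of \eqref{sys:W} is estimated with its exact growth rate, and the rest is handled by a fixed point.

\subsection{Analytic functions}

Let $S^\eps(t)$ be the flow of the linear system given by the left-hand sides of \eqref{sys:W}. It is a Fourier multiplier acting on $(\zeta,\bar\zeta,v)$.

\begin{lem}\label{lem:block}
For $k\in\mathbb Z^d$, $t\ge0$ and $\eps\in[0,1]$, we have $[\nabla f]_k\le C\omega_k[f]_k$ and
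\begin{equation*}
 [fg]_k\le C\sum_{|k-j-n|_\infty\le2}[f]_j[g]_n,\qquad[S^\eps(t)W]_k\le e^{(c_\lambda\omega_k+d/2)t}[W]_k .
\end{equation*}
\end{lem}

\begin{proof}
Write $\Box_kf=e^{ik\cdot x}h$, where $\hat h$ is supported in $[-1,1]^d$. Bernstein's inequalities read $\norm{\partial_jh}_{L^p}\le\norm h_{L^p}$ and $\norm h_{L^\infty}\le C\norm h_{L^p}$. They give the first two estimates, because $\Box_k(\Box_jf\,\Box_ng)=0$ unless $|k-j-n|_\infty\le2$. Next,
\begin{gather*}
 \Delta\Box_kf=e^{ik\cdot x}(-|k|^2h+2ik\cdot\nabla h+\Delta h),\\
 e^{i\eps t\Delta/2}\Box_kf=e^{ik\cdot x-i\eps t|k|^2/2}\,(e^{i\eps t\Delta/2}h)(x-\eps tk).
\end{gather*}
Since $\norm{\Delta^nh}_{L^p}\le d^n\norm h_{L^p}$, we get $[\Delta f]_k\le\omega_k^2[f]_k$ and $[e^{i\eps t\Delta/2}f]_k\le e^{dt/2}[f]_k$. Also $[\Re f]_k\le[f]_k$, as $\Box_k\bar f=\overline{\Box_{-k}f}$. For $W(t)=S^\eps(t)W$, Duhamel's formula in each equation then yields
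\begin{equation*}
 [W(t)]_k\le e^{dt/2}[W]_k+\int_0^te^{d(t-s)/2}\bigl(c_\lambda\omega_k^2[v(s)]_k+c_\lambda^2\omega_k[\zeta(s)]_k\bigr)\diff s .
\end{equation*}
The term in parentheses equals $c_\lambda\omega_k[W(s)]_k$, and Gronwall's lemma concludes.
\end{proof}

Let $h^m$ be the space of sequences with norm $(\sum\omega_k^{2m}|a_k|^2)^{1/2}$. Convolution maps $h^\ell\times h^m$ to $h^m$, uniformly for $|m|\le\ell$. For $m=\ell$ this follows from $\omega_{j+n}^\ell\le C(\omega_j^\ell+\omega_n^\ell)$ and $h^\ell\subset l^1$. The case $m=-\ell$ follows by duality, and the others by interpolation.

Given $\mu>0$, $0<r\le\delta_\ini$ and $0<T\le r/(c_\lambda+\mu)$, we consider pairs whose blocks $\Box_kW$ are continuous from $[0,T]$ to $L^p$, with the norms
\begin{equation*}
 \tnorm W_m\coloneqq\Bigl\lVert\Bigl(\sup_{0\le t\le T}e^{(r-(c_\lambda+\mu)t)\omega_k}[W(t)]_k\Bigr)_k\Bigr\rVert_{h^m}.
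\end{equation*}
Write the right-hand side of \eqref{sys:W} as $N^\eps(W^\eps,W^\eps)$, with $N^\eps$ bilinear and symmetric. Let $\mathcal I^\eps F(t)=\int_0^tS^\eps(t-s)F(s)\diff s$.

\begin{lem}\label{lem:tool}
There is $K=K(d,\ell,\lambda,\delta_\ini)$ such that, for $|m|\le\ell$ and $\eps\in[0,1]$,
\begin{gather*}
 \tnorm{S^\eps(\cdot)W}_m\le K\norm W_{m,r},\qquad\tnorm{\mathcal I^\eps F}_m\le\frac K\mu\tnorm F_{m-1},\\
 \tnorm{\mathcal I^\eps N^\eps(W,W')}_m\le\frac K\mu\tnorm W_\ell\tnorm{W'}_m .
\end{gather*}
\end{lem}

\begin{proof}
The first two bounds follow from Lemma \ref{lem:block}, from $T\le\delta_\ini/c_\lambda$ and from $\int_0^te^{-\mu\omega_k(t-s)}\diff s\le(\mu\omega_k)^{-1}$. If $|k-j-n|_\infty\le2$, then $\omega_k\le\omega_j+\omega_n+\sqrt d\le3\omega_j\omega_n$. Hence
\begin{equation*}
 [N^\eps(W,W')]_k\le C\omega_k\sum_{|k-j-n|_\infty\le2}[W]_j[W']_n,
\end{equation*}
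and the exponential weight at $k$ is at most $e^{\delta_\ini\sqrt d}$ times the product of those at $j$ and $n$. The convolution estimate gives $\tnorm{N^\eps(W,W')}_{m-1}\le C\tnorm W_\ell\tnorm{W'}_m$, and the third bound follows.
\end{proof}

\subsection{Existence and uniqueness of the solution}

Take $r=\delta_\ini$, $\mu=8K^2R$ and $C_0=16K^2$, so that $M=c_\lambda+2\mu$, and let $T=\delta_\ini/M$. By Lemma \ref{lem:tool}, the map
\begin{equation*}
 W\mapsto S^\eps(\cdot)W^\eps_\ini+\mathcal I^\eps N^\eps(W,W)
\end{equation*}
preserves the ball $\mathsf B=\{\tnorm W_\ell\le2KR\}$ and is $\frac12$-Lipschitz on it. Let $W^\eps$ be its fixed point. Since $\int_0^T\omega_ke^{-2\mu\omega_kt}\diff t\le(2\mu)^{-1}$, every $W$ satisfies
\begin{equation}\label{eq:E}
 \mathcal E_m(W)\le\bigl(1+(2\mu)^{-1/2}\bigr)\tnorm W_m ,
\end{equation}
so $\mathcal E_\ell(W^\eps)\le C$. Moreover $r-(c_\lambda+\mu)t\ge\mu T>0$ on $[0,T]$. Each norm $\tnorm\cdot_m$ therefore controls all space derivatives in $L^\infty_T(L^p\cap L^\infty)$.

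The right-hand sides of \eqref{sys:W} are gradients. Thus the curl of $W^\eps$ solves the linear system with zero data, and it vanishes. Define $\psi^\eps$, and then $\phi^\eps$, by integrating \eqref{sys:wkb} in time. As $\nabla\divg=\Delta$ on curl-free fields, \eqref{sys:W} shows that $(\nabla\psi^\eps,\nabla\phi^\eps)=W^\eps$.

Now let $W,W'$ be two solutions with the same data and finite $\mathcal E_\ell$, and let $T'<T$. Use the norm $\tnorm\cdot_\ell$ with $r=\delta(T')/2$ and a new parameter $\mu'$, on a subinterval of $[0,T']$ of length at most $r/(c_\lambda+\mu')$. The norms of $W$ and $W'$ are bounded independently of $\mu'$ and of the subinterval. For $\mu'$ large, Lemma \ref{lem:tool} gives $\tnorm{W-W'}_\ell\le\frac12\tnorm{W-W'}_\ell$ whenever $W=W'$ at the left endpoint. Hence $W=W'$ on $[0,T']$, and so on $[0,T]$.

\subsection{Semiclassical limit}

We return to $r=\delta_\ini$ and $\mu=8K^2R$. Suppose that $W\in\mathsf B$ solves \eqref{sys:W}, and that $W'\in\mathsf B$ solves it, for the same $\eps$, with an additional source $F$. Since $N^\eps(W,W)-N^\eps(W',W')=N^\eps(W+W',W-W')$, Lemma \ref{lem:tool} gives
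\begin{equation}\label{eq:lip}
 \tnorm{W-W'}_m\le2K\norm{W(0)-W'(0)}_{m,\delta_\ini}+\frac{2K}\mu\tnorm F_{m-1},\qquad|m|\le\ell .
\end{equation}
Let $\tilde W^\eps\in\mathsf B$ solve \eqref{sys:W} with data $W^0_\ini$. The pair $W^0$ solves the same problem with the source $F=-\frac{i\eps}2(\Delta\zeta^0+\frac12\nabla(\zeta^0\cdot\zeta^0),0)$, and $\tnorm F_{\ell-2}\le C\eps$. As $\ell>\frac12$, we may take $m=\ell-1$ in \eqref{eq:lip}. We obtain $\tnorm{\tilde W^\eps-W^0}_{\ell-1}\le C\eps$, hence $\tnorm{\tilde W^\eps-W^0}_{\ell-\theta}\le C\eps^\theta$ by interpolation. We then apply \eqref{eq:lip} to $W^\eps-\tilde W^\eps$ with $m=\ell-\theta$. With \eqref{eq:E}, this proves the second part of the theorem.

For the third part, note that $\zeta^0$ is real, so that $\tnorm{(\Im\zeta^\eps,0)}_{\ell-1}\le C\eps$. The pair $(\Re\zeta^\eps,v^\eps)\in\mathsf B$ solves \eqref{sys:W} for $\eps=0$ with the source
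\begin{equation*}
 F=-\tfrac\eps2\bigl(\Delta\Im\zeta^\eps+\nabla(\Re\zeta^\eps\cdot\Im\zeta^\eps),\,0\bigr),\qquad\tnorm F_{\ell-3}\le C\eps^2 .
\end{equation*}
If $\ell\ge1$, we may take $m=\ell-2$ in \eqref{eq:lip}. Thus $(\Re\zeta^\eps,v^\eps)-W^0=O(\eps^2)$ and $\Im\zeta^\eps=O(\eps)$ uniformly, together with all space derivatives. Integrating \eqref{sys:wkb} in time, we find successively $\Im\psi^\eps=O(\eps)$, $\Re\psi^\eps-\psi^0=O(\eps^2)$ and $\phi^\eps-\phi^0=O(\eps^2)$ in $L^\infty$. Hence $u^\eps/U^\eps=e^{O(\eps)}$, and Theorem \ref{th:main} is proved.

\section{Stability of the wave function}\label{sec:stab}

The arguments of this section are those of \cite{CH,HO}, adapted to the classes we need. By a solution to \eqref{eq:nls} we mean a distributional solution in $L^\infty_TH^1_{\rm loc}$. Its time derivative is then in $L^\infty_TH^{-1}_{\rm loc}$, and it is continuous with values in $L^2_{\rm loc}$.

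\begin{lem}\label{lem:stab}
Let $u$ be a solution, and let $U\in L^\infty_TH^1_{\rm loc}$ solve the equation with an additional source $F\in L^\infty_TL^2$. If $f=u-U\in L^\infty_T\mathcal X$, then
\begin{equation}\label{eq:stab}
 \norm{f(t)}_{L^2}\le e^{2|\lambda|t/\eps}\Bigl(\norm{f(0)}_{L^2}+\frac1\eps\int_0^t\norm{F(s)}_{L^2}\diff s\Bigr).
\end{equation}
\end{lem}

\begin{proof}
For nonzero $a,b\in\mathbb C$ and $m=\min(|a|,|b|)$, we have $|\ln|a|-\ln|b||\le|a-b|/m$ and $|\Im(a\bar b)|\le m|a-b|$. This gives the inequality of T.~Cazenave and A.~Haraux:
\begin{equation}\label{eq:CH}
 \bigl|\Im\bigl((a\ln|a|^2-b\ln|b|^2)(\bar a-\bar b)\bigr)\bigr|=\bigl|\ln|a|^2-\ln|b|^2\bigr|\,|\Im(a\bar b)|\le2|a-b|^2 .
\end{equation}
Let $\beta_L=\beta(\cdot/L)$, where $\beta\in\mathcal C_c^\infty$, $0\le\beta\le1$ and $\beta=1$ near $0$. Then
\begin{equation*}
 \frac{\diff}{\diff t}\int\beta_L|f|^2\le\eps\int|\nabla\beta_L||f||\nabla f|+\frac{4|\lambda|}\eps\norm f_{L^2}^2+\frac2\eps\norm f_{L^2}\norm F_{L^2}.
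\end{equation*}
Since $|\nabla\beta_L|\le C\jx^{-1}$ for $L\ge1$, the time integral of the first term tends to $0$ as $L\to\infty$, by dominated convergence. Gronwall's lemma gives \eqref{eq:stab}.
\end{proof}

\begin{lem}\label{lem:exist}
Fix $\eps>0$ and $b\in\{0,1\}$. Each datum in $b+H^1$ generates a unique global solution in $b+L^\infty_{\rm loc}([0,\infty),H^1)$. If the data converge weakly in $b+H^1$, the solutions converge in $\mathcal C([0,T],L^2_{\rm loc})$ for every $T$.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:stab}. For existence, replace $\ln$ by $\max(-n,\min(n,\ln))$. The nonlinearity becomes globally Lipschitz, it vanishes at $b$, and the bound \eqref{eq:CH} still holds. We get a global solution $u_n\in b+\mathcal C([0,\infty),L^2)$. Comparing it in $L^2$ with the constant solution $b$, and with its own translates, gives
\begin{equation*}
 \norm{u_n(t)-b}_{H^1}\le e^{2|\lambda|t/\eps}\norm{u(0)-b}_{H^1}.
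\end{equation*}
The nonlinearities are bounded by $C_\alpha(1+|u|^{1+\alpha})$ for every $\alpha>0$, so $\partial_tu_n$ is bounded in $L^\infty_TH^{-1}_{\rm loc}$. By the theorems of Rellich and Ascoli, a subsequence converges in $\mathcal C([0,T],L^2_{\rm loc})$ to a solution with the same bound. The same compactness argument and uniqueness prove the last assertion.
\end{proof}

For a datum in $L^2$, the solution is defined as the limit in $L^\infty_TL^2$ of solutions with $H^1$ data. This limit exists by \eqref{eq:stab}, and it satisfies \eqref{eq:stab} whenever $U\in L^\infty_T\mathcal X$. In particular, it coincides with any solution in $L^\infty_T\mathcal X$ with the same datum. This applies to the solutions of Theorems \ref{th:main} and \ref{th:defoc} when the mass is finite. Likewise, if $p=2$ and $\psi_\ini,\phi_\ini\in H^\infty$, the solution of Theorem \ref{th:main} lies in $1+L^\infty_TH^1$, and it is the one given by Lemma \ref{lem:exist}.

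\section{Failure of the limit in the focusing case}\label{sec:fail}

We now prove Theorem \ref{th:fail}. The data are chosen on the stable manifold of the constant state for \eqref{eq:euler}. At frequencies of order $1/\eps$, the stable direction of \eqref{eq:nls} is a different one, so these data excite a growing mode.

Changing $(t,\eps,\phi)$ into $(c_\lambda t,\eps/c_\lambda,\phi/c_\lambda)$, we assume $\lambda=-1$. We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\diff\xi$. Let $\Gamma(\xi)$ be either $r|\xi|$ with $r\ge0$, or $\Gamma_*(\xi)=\delta_\ini|\xi|+|\xi|^{1/2}$. Set
\begin{equation*}
 \norm f_{B_\Gamma}\coloneqq\norm{e^\Gamma\hat f}_{L^1\cap L^2},\qquad\norm f_{\mathcal B_\Gamma}\coloneqq\Bigl\lVert\sup_{t\ge0}e^{\Gamma(\xi)+t|\xi|/2}|\hat f(t,\xi)|\Bigr\rVert_{L^1\cap L^2}.
\end{equation*}
The norm of $L^1\cap L^2$ is the sum of the two norms, and in $\mathcal B_\Gamma$ we require $\hat f(\cdot,\xi)$ to be continuous for almost every $\xi$. As $\Gamma$ is subadditive, both spaces are Banach algebras with constant $1$, and their norms dominate the $L^\infty$ norm. We write $B_r$ and $B_*$ for the two choices of $\Gamma$.

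\subsection{Global solutions of the limit system}

The following construction is modelled on that of J.~Duchon and R.~Robert for vortex sheets \cite{DR}.

\begin{lem}\label{lem:global}
There are $\eta_0,C>0$, depending only on $d$, with the following property. Let $\Gamma\not\equiv0$, and let $g\in B_\Gamma$ be real with $\eta\coloneqq\norm{\,|D|g}_{B_\Gamma}\le\eta_0$. Then \eqref{eq:euler} has a smooth global solution $(\psi_g,\phi_g)$ with $\phi_g(0)=g$, and $n_g=e^{\psi_g}-1$ satisfies
\begin{equation}\label{eq:global}
 \norm{(\psi_g,n_g,\nabla\phi_g)}_{\mathcal B_\Gamma}\le C\eta,\qquad\norm{n_g(0)+|D|g}_{B_\Gamma}\le C\eta^2 .
\end{equation}
The construction does not depend on $\Gamma$ and commutes with translations. If $g_j$ and $g$ satisfy the hypothesis for $\Gamma_*$, and $g_j\rightharpoonup g$ in $L^2$, then $n_{g_j}\to n_g$ locally uniformly on $[0,\infty)\times\R^d$.
\end{lem}

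\begin{proof}
Let $\mathcal R=\nabla|D|^{-1}$ and $w_\pm=n\pm|D|\phi$, so that $n=\frac12(w_++w_-)$ and $v=\frac12\mathcal R(w_+-w_-)$. In these unknowns \eqref{eq:euler} reads
\begin{equation*}
 \partial_tw_\pm=\pm|D|w_\pm+|D|N_\pm,\qquad N_\pm=-\mathcal R\cdot(nv)\pm\bigl(\ln(1+n)-n-\tfrac12|v|^2\bigr).
\end{equation*}
We solve it in the form
\begin{equation*}
 w_+=-\mathcal J_+N_+,\qquad w_-=-e^{-t|D|}\bigl(2|D|g+(\mathcal J_+N_+)(0)\bigr)+\mathcal J_-N_-,
\end{equation*}
where
\begin{equation*}
 \mathcal J_+f(t)=\int_t^\infty|D|e^{(t-s)|D|}f(s)\diff s,\qquad\mathcal J_-f(t)=\int_0^t|D|e^{(s-t)|D|}f(s)\diff s .
\end{equation*}
On $\mathcal B_\Gamma$ these operators have norms at most $\frac23$ and $2$, and $e^{-t|D|}$ maps $B_\Gamma$ to $\mathcal B_\Gamma$ with norm $1$. The terms $N_\pm$ are power series in $(n,v)$ of order at least two. For $\eta_0$ small, the Picard iterates starting from $0$ therefore converge geometrically in a ball of radius $C\eta$. They are real, independent of $\Gamma$, and commute with translations.

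The limit satisfies $w_+(0)-w_-(0)=2|D|g$, so $v(0)=\nabla g$ and $n(0)+|D|g=w_+(0)=O(\eta^2)$. We set $\psi_g=\ln(1+n)$ and $\phi_g=g+\int_0^t(\psi_g-\frac12|v|^2)\diff s$. Then $\nabla\phi_g=v$, and \eqref{eq:euler} and \eqref{eq:global} hold.

For the last assertion, consider bounded sequences $f_j$ of $\mathcal B_{\Gamma_*}$ such that $f_j(t)\rightharpoonup f(t)$ in $L^2$ for every $t$. Then $f_j(t)\to f(t)$ locally uniformly, since $f_j(t)$ is bounded in $\mathcal C^1_b$. This type of convergence is thus preserved by products, by $\ln(1+\cdot)$ on a small ball, and by bounded Fourier multipliers. It is also preserved by $\mathcal J_\pm$: test against functions whose Fourier transform is compactly supported away from $0$, and use dominated convergence in $s$. Each Picard iterate therefore converges in this sense. So does the fixed point, because the iteration converges uniformly in $j$. Finally $\partial_tn_{g_j}$ is bounded in $L^\infty$, which gives local uniformity in time.
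\end{proof}

Fix $\eta_1\in(0,\eta_0]$. Let $\mathcal G$ be the closed ball of radius $\eta_1$ in the Banach space of real functions with norm $\norm g_{\mathcal G}=\norm g_{B_*}+\norm{\,|D|g}_{B_*}$. For $g\in\mathcal G$, let $u^\eps_g$ be the solution with datum
\begin{equation*}
 \sqrt{1+n_g(0)}\,e^{ig/\eps}\in1+B_*\subset1+H^1 .
\end{equation*}
For a compact interval $I\subset(0,\infty)$, set
\begin{equation*}
 \mathcal D^\eps_I(g)\coloneqq\inf_{t\in I}\ \sup_{y\in\R^d}\int_{|x-y|<1}\bigl||u^\eps_g(t,x)|^2-1-n_g(t,x)\bigr|\diff x .
\end{equation*}
This quantity is invariant under translations of $g$. If $g_j\rightharpoonup g$ in $L^2$ within $\mathcal G$, the corresponding data are bounded in $1+H^1$ and converge locally uniformly. By Lemmas \ref{lem:exist} and \ref{lem:global}, for each $y$ the integral then converges, uniformly in $t\in I$, to a continuous function of $t$. As $I$ is compact,
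\begin{equation}\label{eq:lsc}
 \mathcal D^\eps_I(g)\le\liminf_{j\to\infty}\mathcal D^\eps_I(g_j).
\end{equation}

\subsection{Growth of a wave packet}

\begin{lem}\label{lem:packet}
Let $I=[T_0,T_1]$ with $T_0>\delta_\ini$. There are $c_I,\gamma>0$ such that, for all small $\eps$ and all $T\in I$, some $g\in\mathcal G$ satisfies
\begin{equation*}
 \norm g_{\mathcal G}\le e^{-\gamma/\eps},\qquad\mathcal D^\eps_{[T-\eps,T]}(g)>c_I .
\end{equation*}
\end{lem}

\begin{proof}
The passage from linear to nonlinear growth is in the spirit of \cite{Gre00}. Constants may depend on $I$, but not on $T$, on $\eps$ or on the parameter $\vartheta$ below.

\textit{First step: the linear flow.} With $u=1+z$, the equation becomes
\begin{equation*}
 i\eps\partial_tz+\frac{\eps^2}2\Delta z+2\Re z=\mathcal N(z),
\end{equation*}
where $\mathcal N$ is a power series in $(z,\bar z)$ of order at least two, convergent for $|z|<1$. Let $\Sigma(t)$ be the linear flow, and put $s=\eps|\xi|$ and $\tau=t/\eps$. On the Fourier transform of $(\Re z,\Im z)$, it acts by
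\begin{equation*}
 e^{\tau A}=\cosh(\sigma\tau)+\frac{\sinh(\sigma\tau)}\sigma A,\qquad A=\begin{pmatrix}0&s^2/2\\2-s^2/2&0\end{pmatrix},\qquad\sigma(s)=s\sqrt{1-s^2/4}.
\end{equation*}
The function $\sigma$ is strictly concave on $[0,2]$, with $\sigma'(0)=1$ and $\sigma'(\sqrt2)=0$, and it is imaginary for $s>2$. Fix $\gamma_1\in(\delta_\ini/T_0,1)$, and $s_0\in(0,\sqrt2)$ with $\sigma'(s_0)=\gamma_1$. Then
\begin{equation*}
 \gamma_0\coloneqq\sigma(s_0)-\gamma_1s_0>0,\qquad\Re\sigma(s)\le\gamma_0+\gamma_1s\quad\text{for all }s\ge0 .
\end{equation*}
Where $|\sigma|\ge\gamma_0/2$, the matrix $A/\sigma$ is bounded. Elsewhere $A$ is bounded, and $|e^{\tau A}|\le C(1+\tau)e^{\gamma_0\tau/2}$. In both cases $|e^{\tau A}|\le Ce^{(\gamma_0+\gamma_1s)\tau}$, so that
\begin{equation}\label{eq:Sigma}
 \norm{\Sigma(t)f}_{B_r}\le Ce^{\gamma_0t/\eps}\norm f_{B_{r+\gamma_1t}},\qquad r,t\ge0 .
\end{equation}

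\textit{Second step: the datum.} Let $a\ge0$ be smooth, supported in the unit ball, with integral $1$. With $\xi_0=(s_0/\eps,0,\dots,0)$ and $\vartheta\in(0,1)$, set
\begin{equation*}
 g(x)\coloneqq\eps\,\vartheta\,e^{-T\sigma(s_0)/\eps}\int a(\xi)\cos\bigl((\xi_0+\xi)\cdot x\bigr)\diff\xi .
\end{equation*}
Both $g/\eps$ and $|D|g$ have norm at most $C\vartheta e^{-\gamma_0T/\eps}$ in $B_{\gamma_1T}$. Since $\Gamma_*\le\gamma_1T_0|\xi|+C$, this gives the bound on $\norm g_{\mathcal G}$, with $\gamma=\gamma_0T_0/2$. By \eqref{eq:global} with $\Gamma=\gamma_1T|\xi|$, the datum $z_\ini=u^\eps_g(0)-1$ satisfies
\begin{equation*}
 \norm{z_\ini-z_0}_{B_{\gamma_1T}}\le C\vartheta^2e^{-2\gamma_0T/\eps},\qquad z_0\coloneqq-\tfrac12|D|g+ig/\eps .
\end{equation*}

\textit{Third step: the nonlinear flow.} For $z\in\mathcal C([0,T],B_0)$, let
\begin{equation*}
 \norm z_\sharp\coloneqq\sup_{0\le t\le T}e^{\gamma_0(T-t)/\eps}\norm{z(t)}_{B_{\gamma_1(T-t)}}.
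\end{equation*}
By \eqref{eq:Sigma}, $\norm{\Sigma(\cdot)z_0}_\sharp\le C\vartheta$ and $\norm{\Sigma(\cdot)(z_\ini-z_0)}_\sharp\le C\vartheta^2$. If $\norm z_\sharp\le\frac12$, the algebra property and \eqref{eq:Sigma} give
\begin{equation*}
 \Bigl\lVert\frac1{\eps}\int_0^t\Sigma(t-t')\bigl(-i\mathcal N(z(t'))\bigr)\diff t'\Bigr\rVert_\sharp\le\frac C\eps\norm z_\sharp^2\int_0^Te^{-\gamma_0(T-t')/\eps}\diff t'\le\frac C{\gamma_0}\norm z_\sharp^2 ,
\end{equation*}
and differences are estimated in the same way. For $\vartheta$ small, Duhamel's formula thus has a fixed point $z$ with $\norm{z-\Sigma(\cdot)z_0}_\sharp\le C\vartheta^2$. It is bounded in $H^1$ on compact subsets of $[0,T)$. By uniqueness and continuity, $u^\eps_g=1+z$ on $[0,T]$. Using \eqref{eq:global} once more, we get, uniformly on $[0,T]\times\R^d$,
\begin{equation}\label{eq:dens}
 |u^\eps_g|^2-1-n_g=2\Re\Sigma(t)z_0+O(\vartheta^2)+O(e^{-\gamma_0T_0/\eps}).
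\end{equation}

\textit{Fourth step: the lower bound.} The Fourier transform of $\Re\Sigma(t)z_0$ is $\hat g/\eps$ multiplied by
\begin{equation*}
 \frac s4\Bigl(\frac s\sigma-1\Bigr)e^{\sigma\tau}-\frac s4\Bigl(\frac s\sigma+1\Bigr)e^{-\sigma\tau}.
\end{equation*}
The first coefficient is positive at $s_0$, because $\sigma(s_0)<s_0$. On the support of $\hat g$ we have $|s-s_0|\le\eps$, so $\sigma\tau=T\sigma(s_0)/\eps+O(1)$ for $t\in[T-\eps,T]$. For these times and small $\eps$,
\begin{equation*}
 \Re\Sigma(t)z_0(x)=\vartheta\int m(t,\xi)a(\xi)\cos\bigl((\xi_0+\xi)\cdot x\bigr)\diff\xi,\qquad C^{-1}\le m\le C .
\end{equation*}
Multiply \eqref{eq:dens} by $\cos(\xi_0\cdot x)$ and integrate over $|x|<1$. We have
\begin{equation*}
 2\cos((\xi_0+\xi)\cdot x)\cos(\xi_0\cdot x)=\cos(\xi\cdot x)+\cos((2\xi_0+\xi)\cdot x).
\end{equation*}
The first term is at least $\frac12$, and the integral of the second is $O(\eps)$. Hence $\mathcal D^\eps_{[T-\eps,T]}(g)\ge\vartheta/C-C\vartheta^2-C\eps$. It remains to fix $\vartheta$ small.
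\end{proof}

\subsection{Proof of Theorem \ref{th:fail}}

For $I$ as in Lemma \ref{lem:packet} and $j\ge1$, let
\begin{equation*}
 \mathcal O_{I,j}\coloneqq\{g\in\mathcal G:\ \mathcal D^\eps_I(g)>c_I\text{ for some }\eps\in(0,1/j)\}.
\end{equation*}
This set is open in $\mathcal G$ by \eqref{eq:lsc}. To see that it is dense, take $g$ with $\norm g_{\mathcal G}<\eta_1$, and take $\eps$ small. Cover $I$ by $L\le C/\eps$ intervals $I_k=[t_k-\eps,t_k]$ with $t_k\in I$, and let $g_k$ be given by Lemma \ref{lem:packet} for $T=t_k$. For $y\in\R^d$, set
\begin{equation*}
 g^y\coloneqq g+\sum_{k=1}^Lg_k(\cdot-ky).
\end{equation*}
Then $\norm{g^y-g}_{\mathcal G}\le C\eps^{-1}e^{-\gamma/\eps}$, which is as small as we wish. In particular $g^y\in\mathcal G$. With $\eps$ fixed, $g^y(\cdot+ky)\rightharpoonup g_k$ in $L^2$ as $|y|\to\infty$. By translation invariance and \eqref{eq:lsc}, $\mathcal D^\eps_{I_k}(g^y)>c_I$ for all $k$ once $|y|$ is large. Hence $g^y\in\mathcal O_{I,j}$.

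By Baire's theorem, some $g\in\mathcal G$ belongs to $\mathcal O_{I,j}$ for all $j$ and all $I\subset(\delta_\ini,\infty)$ with rational endpoints. The data $(\psi_g(0),g)$ then satisfy the second part of the theorem. The first part follows from \eqref{eq:global} with $\Gamma=\Gamma_*$. So does the smallness of the data, since $\eta_1$ is arbitrary.

\section{Semiclassical limit with quadratic growth}\label{sec:gauss}

In this section, we prove Theorem \ref{th:gauss}. As in \cite{Ger,Tho}, an exponentially accurate approximate solution compensates the growth in \eqref{eq:stab}. We obtain it by truncating the Taylor series in time at the order $\jx^2/\eps$, which depends on the point.

\subsection{Setting of the scheme}

Let $\psi_0=\psi_\ini$ and $\phi_0=\phi_\ini$. The formal series $\sum t^n\psi_n$ and $\sum t^n\phi_n$ cancel $\mathsf R_1$ and $\mathsf R_2$ in \eqref{eq:res} if
\begin{equation}\label{eq:rec}
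\begin{aligned}
 (n+1)\psi_{n+1}&=-\Delta\phi_n-\sum_{j+k=n}\nabla\phi_j\cdot\nabla\psi_k,\\
 (n+1)\phi_{n+1}&=-\lambda\psi_n+\frac{\eps^2}4\Delta\psi_n+\sum_{j+k=n}\Bigl(\frac{\eps^2}8\nabla\psi_j\cdot\nabla\psi_k-\frac12\nabla\phi_j\cdot\nabla\phi_k\Bigr).
\end{aligned}
\end{equation}
These functions are holomorphic on the domain of Assumption \ref{ass:2}, and they are polynomials in $\eps^2$. We may thus take $\eps$ complex.

\begin{lem}\label{lem:taylor}
There are $K\ge1$ and constants $C_\alpha$ such that, for $x\in\R^d$, $n\ge0$ and $\eps\in\mathbb C$ with $|\eps|\le1$ and $n|\eps|\le\jx^2$,
\begin{equation*}
 |\partial^\alpha\psi_n(x)|+|\partial^\alpha\phi_n(x)|\le C_\alpha K^n\jx^{2-|\alpha|}.
\end{equation*}
\end{lem}

\begin{proof}
Fix $x$, let $h=\jx^{-2}$, and fix $N\ge1$ with $N|\eps|h\le1$. We replace each function $f$ by $z\mapsto hf(x+\jx z)$ and keep its name. There is $r>0$, independent of $x$, such that $\psi_0$ and $\phi_0$ are now holomorphic on the polydisc of radius $4r$ centred at $0$, and bounded there uniformly in $x$. With $v_n=\nabla\phi_n$ and $y_n=\eps\nabla\psi_n$, the scheme becomes
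\begin{align*}
 (n+1)\psi_{n+1}&=-h\divg v_n-\textstyle\sum v_j\cdot\nabla\psi_k,\\
 (n+1)y_{n+1}&=-\nabla\bigl(\eps h\divg v_n+\textstyle\sum v_j\cdot y_k\bigr),\\
 (n+1)\phi_{n+1}&=-\lambda\psi_n+\tfrac14\eps h\divg y_n+\textstyle\sum\bigl(\frac18y_j\cdot y_k-\frac12v_j\cdot v_k\bigr),\qquad v_{n+1}=\nabla\phi_{n+1},
\end{align*}
with sums over $j+k=n$. Let $Y_n=(\psi_n,\phi_n,v_n,y_n)$. Then $(n+1)Y_{n+1}$ is a combination, with bounded coefficients, of terms of the form
\begin{equation*}
 Y_n,\qquad\partial Y_n,\qquad\partial(\eps h\,\partial Y_n),\qquad\textstyle\sum Y_jY_k,\qquad\sum Y_j\,\partial Y_k .
\end{equation*}
We adapt Nagumo's proof of the Cauchy--Kovalevskaya theorem \cite{Nag}. For $0\le n\le N$ and $0<s\le1$, let $|f|_{n,s}$ be the supremum of $|f|$ on the polydisc of radius $r(3-n/N-s)$. We claim that
\begin{equation}\label{eq:nagumo}
 |Y_n|_{n,s}\le\frac{AK^n}{(n+1)^2s^n},\qquad0\le n\le N,\quad0<s\le1,
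\end{equation}
with $A,K$ independent of $x,\eps,N$. The case $n=0$ fixes $A$. Assume \eqref{eq:nagumo} up to some $n<N$, and let $s'=s(n+1)/(n+2)$. Cauchy's inequality gives
\begin{equation*}
 |\partial f|_{n+1,s}\le\frac{n+2}{rs}|f|_{n+1,s'},\qquad|\eps h\,\partial f|_{n+1,s'}\le\frac{|\eps|hN}r|f|_{n,s'}\le\frac1r|f|_{n,s'}.
\end{equation*}
The polydiscs shrink as $n$ grows, so
\begin{equation*}
 |Y_{n+1}|_{n+1,s}\le\frac Cs\Bigl(|Y_n|_{n,s'}+\sum_{j+k=n}|Y_j|_{j,s'}|Y_k|_{k,s'}\Bigr)\le\frac{C'(1+A)AK^n}{(n+2)^2s^{n+1}} .
\end{equation*}
Here we used $(s/s')^n\le e$ and $\sum_{j+k=n}(j+1)^{-2}(k+1)^{-2}\le C(n+2)^{-2}$. The choice $K=\max(1,C'(1+A))$ proves \eqref{eq:nagumo}.

With $n=N$ and $s=1$, we get $|Y_N|\le AK^N$ on the polydisc of radius $r$. We apply Cauchy's inequality at its centre and undo the scaling.
\end{proof}

\subsection{The approximate solution}

Let $\beta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\eps\in(0,1]$, set $\beta_n(x)=\beta(n\eps/\jx^2)$ and
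\begin{equation*}
 (\Psi^\eps,\Phi^\eps)\coloneqq\sum_{n\ge0}t^n\beta_n\,(\psi_n,\phi_n),\qquad V^\eps\coloneqq e^{\Psi^\eps/2+i\Phi^\eps/\eps}.
\end{equation*}
The sum is locally finite, and $|\partial^\alpha\beta_n|\le C_\alpha\jx^{-|\alpha|}$ uniformly in $n$ and $\eps$. By Lemma \ref{lem:taylor}, for complex $t$ with $|t|\le1/(2K)$,
\begin{equation}\label{eq:symb}
 |\partial_t^j\partial_x^\alpha(\Psi^\eps,\Phi^\eps)|\le C_{j,\alpha}\jx^{2-|\alpha|}.
\end{equation}
In particular $|V^\eps|\le e^{C_1\jx^2}$ for $0\le t\le1/(2K)$.

For fixed $x$, the residuals $\mathsf R_1,\mathsf R_2$ of $(\Psi^\eps,\Phi^\eps)$ are polynomials in $t$, bounded by $C\jx^2$ on the same disc. By \eqref{eq:rec}, their coefficient of $t^n$ vanishes if $n+1<\jx^2/(2\eps)$. Let $b=C_1+2|\lambda|+3$ and $T=e^{-2b}/(2K)$. Schwarz's lemma gives
\begin{equation}\label{eq:small}
 |\mathsf R_1|+|\mathsf R_2|\le C\jx^2e^{-b\jx^2/\eps},\qquad0\le t\le T .
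\end{equation}
By \eqref{eq:res}, $V^\eps$ solves \eqref{eq:nls} with a source bounded by $C\jx^2e^{-\jx^2}e^{-(2|\lambda|+2)/\eps}$.

Let $X_t$ be the flow of $\nabla\Phi^\eps$. By \eqref{eq:symb} it is a diffeomorphism with $\langle X_t(x)\rangle\le C\jx$, and
\begin{equation*}
 \frac{\diff}{\diff t}\bigl(\Psi^\eps(t,X_t)+\ln\det\nabla X_t\bigr)=\mathsf R_1(t,X_t),
\end{equation*}
which is bounded by \eqref{eq:small}. For every nondecreasing $f\ge0$, a change of variables therefore yields
\begin{equation}\label{eq:mass}
 \int f(\jx)|V^\eps(t,x)|^2\diff x\le C\int f(C\jx)\,e^{\psi_\ini(x)}\diff x .
\end{equation}
Thus $V^\eps\in L^\infty_TL^2$. As $|\nabla V^\eps|\le C\eps^{-1}\jx|V^\eps|$, we also have $V^\eps\in L^\infty_T\mathcal X$. Since $V^\eps(0)=u^\eps(0)$ and $T\le1$, \eqref{eq:stab} gives
\begin{equation*}
 \norm{u^\eps-V^\eps}_{L^\infty_TL^2}\le C\eps^{-1}e^{-2/\eps}\le Ce^{-1/\eps}.
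\end{equation*}

\subsection{Proof of Theorem \ref{th:gauss}}

Write $\psi_n=\sum_j\eps^{2j}\psi_{n,j}$. For $n\ge1$, Lemma \ref{lem:taylor} applies at every $x$ on the disc $|\eps|\le1/n$. Hence $|\partial^\alpha\psi_{n,j}|\le C_\alpha K^nn^{2j}\jx^{2-|\alpha|}$, and
\begin{equation*}
 \Bigl|\partial^\alpha\Bigl(\beta_n\psi_n-\sum_{j<J}\eps^{2j}\psi_{n,j}\Bigr)\Bigr|\le C_{J,\alpha}K^n(n\eps)^{2J}\jx^{2-|\alpha|}.
\end{equation*}
Indeed, if $n\eps\le\frac12$, then $\beta_n=1$ and we sum a geometric tail. Otherwise we bound each term separately. The same holds for $\phi_n$. Summing in $n$, we obtain \eqref{eq:expansion} with $(\psi^{(j)},\phi^{(j)})=\sum_nt^n(\psi_{n,j},\phi_{n,j})$. By \eqref{eq:rec} with $\eps=0$, the pair $(\psi^{(0)},\phi^{(0)})$ solves \eqref{eq:euler}. It satisfies \eqref{eq:symb}, so \eqref{eq:mass} also holds for $U^\eps$.

By \eqref{eq:expansion} with $J=1$, $V^\eps=U^\eps e^\Theta$ with $|\Theta|\le C\eps\jx^2$. Consequently
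\begin{equation*}
 |V^\eps-U^\eps|\le\min(1,|\Theta|)\,(|V^\eps|+|U^\eps|),
\end{equation*}
and \eqref{eq:mass} gives the upper bound in the second part. The term $e^{-1/\eps}$ is absorbed because $\min(1,\eps\jx^2)\ge\eps$.

By \eqref{eq:expansion} with $J=2$, $|V^\eps-U^\eps|/\eps\to\sqrt\rho\,|\phi^{(1)}|$ locally uniformly. Now $\partial_t\phi^{(1)}(0)=Q(\psi_\ini)$ does not vanish identically, since $e^{\psi_\ini/2}\in L^2\setminus\{0\}$ cannot be harmonic. The error is therefore not $o(\eps)$, which completes the proof.

\section{Semiclassical limit without analyticity}\label{sec:defoc}

We now prove Theorem \ref{th:defoc}. Set $u^\eps=U^\eps q$. By \eqref{eq:res}, equation \eqref{eq:nls} is equivalent to
\begin{equation}\label{eq:q}
 i\eps D_tq+\frac{\eps^2}{2\rho}\divg(\rho\nabla q)=\bigl(\lambda\ln|q|^2-\eps^2Q\bigr)q,\qquad q(0)=1 .
\end{equation}
We use the relative energy
\begin{equation*}
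 E\coloneqq\int\rho\Bigl(\frac{\eps^2}2|\nabla q|^2+\lambda H(|q|^2)\Bigr),\qquad H(s)\coloneqq s\ln s-s+1\ge(\sqrt s-1)^2 .
\end{equation*}
Division by a reference profile is a device of \cite{LM}, and related energies appear in \cite{CR,GT,BGL}. The point here is that $E=O(\eps^4)$, which is small enough to control the phase of $q$ as well. The estimates are made on a Galerkin scheme, so that they require no regularity of $u^\eps$.

\subsection{Setting of the scheme}

Let $X_t$ be the flow of $v=\nabla\phi$. It is a $\mathcal C^3$ diffeomorphism which transports $\rho(0)\diff x$ to $\rho(t)\diff x$. Hence $\frac{\diff}{\diff t}\int\rho f=\int\rho D_tf$ for $f\in\mathcal C^1_c([0,T]\times\R^d)$.

Choose a countable family of real $\mathcal C_c^\infty$ functions which approximates each real $\mathcal C^1_c$ function in $\mathcal C^1$, with supports in a compact set depending only on that function. The Gram--Schmidt process turns it into an orthonormal basis $(e_j^0)$ of $L^2(\rho(0)\diff x)$. The functions $e_j(t)=e_j^0\circ X_t^{-1}$ form an orthonormal basis of $L^2(\rho(t)\diff x)$, and $D_te_j=0$.

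We look for $q=1+z$, with $z=\sum_{j\le N}c_j(t)e_j(t)$ and $c_j(0)=0$, such that
\begin{equation}\label{eq:gal}
 i\eps\int\rho\,D_tq\,\bar e=\frac{\eps^2}2\int\rho\,\nabla q\cdot\nabla\bar e+\int\rho\bigl(\lambda\ln|q|^2-\eps^2Q\bigr)q\,\bar e
\end{equation}
for all $e$ in the complex span of $e_1(t),\dots,e_N(t)$. This is a differential system for $(c_j)$ with a continuous right-hand side. It has a local $\mathcal C^1$ solution by Peano's theorem, and the bounds below extend it to $[0,T]$.

\subsection{Uniform estimates}

Take $e=D_tq=\sum\dot c_je_j$ in \eqref{eq:gal} and keep the real part. The map $q\mapsto H(|q|^2)$ is $\mathcal C^1$, and $\nabla D_tq=D_t\nabla q+(\nabla^2\phi)\nabla q$. We obtain
\begin{equation}\label{eq:energy}
 \frac{\diff}{\diff t}\Bigl(E-\eps^2\int\rho\,Q\,(|q|^2-1)\Bigr)=-\eps^2\int\rho\,(\nabla^2\phi)\nabla q\cdot\nabla\bar q-\eps^2\int\rho\,D_tQ\,(|q|^2-1).
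\end{equation}
For $s\ge0$ and $y\in\R$, Young's inequality reads
\begin{equation*}
 y(s-1)\le H(s)+e^y-1-y\le H(s)+2(\cosh y-1).
\end{equation*}
We use it with $y=\pm2\eps^2G/\lambda$. Since $\cosh(ay)-1\le a^2(\cosh y-1)$ for $0\le a\le1$, and $2\eps^2\le\lambda\kappa$,
\begin{equation*}
 \eps^2\int\rho\,G\,\bigl||q|^2-1\bigr|\le\frac E2+\frac{4\eps^4}{\lambda\kappa^2}\int\rho\,(\cosh(\kappa G)-1)\le\frac E2+C\eps^4 .
\end{equation*}
Integrating \eqref{eq:energy} from $q(0)=1$ gives $E(t)\le C\eps^4+C\int_0^tE$. Hence $E\le C\eps^4$.

Next take $e=z$ in \eqref{eq:gal} and keep the imaginary part. As $\Im(q\bar z)=-\Im q$,
\begin{equation*}
 \frac\eps2\frac{\diff}{\diff t}\int\rho|z|^2=-\int\rho\bigl(\lambda\ln|q|^2-\eps^2Q\bigr)\Im q .
\end{equation*}
With $m=\min(1,|q|)$, we have $|\Im q|\le m|z|$ and $m|\ln|q||\le||q|-1|$. Thus $|\ln|q|^2\,\Im q|\le2H(|q|^2)^{1/2}|z|$, and
\begin{equation*}
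 \frac\eps2\frac{\diff}{\diff t}\norm{\sqrt\rho\,z}_{L^2}^2\le\bigl(2\sqrt{\lambda E}+\eps^2\norm{\sqrt\rho\,Q}_{L^2}\bigr)\norm{\sqrt\rho\,z}_{L^2}\le C\eps^2\norm{\sqrt\rho\,z}_{L^2}.
\end{equation*}
Here we used $\kappa^2Q^2\le2(\cosh(\kappa G)-1)$. Altogether, uniformly in $N$ and $t\in[0,T]$,
\begin{equation}\label{eq:final}
 \int\rho\,\bigl(|z|^2+|\nabla z|^2\bigr)\le C\eps^2,\qquad\int\rho\,(|q|-1)^2\le C\eps^4 .
\end{equation}

\subsection{Convergence of the scheme and uniqueness}

Fix $\eps$. By \eqref{eq:gal} and \eqref{eq:final}, each coefficient $c_j$ is bounded and Lipschitz in time, uniformly in $N\ge j$. Along a subsequence, all of them converge uniformly. For every $t$, $z(t)$ then converges weakly in $H^1_{\rm loc}$, hence strongly in $L^{2+\alpha}_{\rm loc}$ for small $\alpha>0$. The limit satisfies \eqref{eq:final} by lower semicontinuity.

The left-hand side of \eqref{eq:gal} with $e=e_j$ is $i\eps\dot c_j$. We can therefore pass to the limit in this identity after integrating it in time. By density, the result holds for $e=e^0\circ X_t^{-1}$ with any $e^0\in\mathcal C_c^1$. This is the weak form of \eqref{eq:q}, so $u^\eps=U^\eps q$ solves \eqref{eq:nls}. The estimates of the theorem are exactly \eqref{eq:final}.

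Finally $|\nabla U^\eps|\le C\eps^{-1}\jx|U^\eps|$, so $u^\eps-U^\eps=U^\eps z\in L^\infty_T\mathcal X$. Uniqueness in this class follows from Lemma \ref{lem:stab}. Theorem \ref{th:defoc} is proved.

\section{Assumptions on the initial data}\label{sec:data}

We first compare the cases $p=2$ and $p=\infty$ of Assumption \ref{ass:1}.

\begin{lem}\label{lem:data}
If $d\ge2$ and $\psi\in\mathcal C^1$ is real with $\nabla\psi\in L^2$, then $e^\psi\notin L^1$. In any dimension, a bounded holomorphic function $f$ on $\{|\Im z|<\delta'\}$ belongs to $\mathcal H^{m,\infty}_\delta$ for all $m$ and all $\delta<\delta'$.
\end{lem}

\begin{proof}
Let $\mathsf m(r)$ be the mean of $\psi$ on the sphere of radius $r\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation*}
 |\mathsf m(r)-\mathsf m(1)|\le C\Bigl(\int_1^rs^{1-d}\diff s\Bigr)^{1/2}\le C\sqrt{\ln r}.
\end{equation*}
Jensen's inequality gives $\int e^\psi\ge c\int_1^\infty r^{d-1}e^{-C\sqrt{\ln r}}\diff r=\infty$.

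For the second claim, let $\delta<\delta''<\delta'$ and $k\ne0$. In the convolution integral defining $\Box_kf$, shift the variable of $f$ by $-i\delta''k/|k|$. This gives $\norm{\Box_kf}_{L^\infty}\le Ce^{-\delta''|k|}\sup|f|$.
\end{proof}

On $\{|y|<\delta\jx\}$ with $\delta<1$, we have $\Re(1+z\cdot z)\ge(1-\delta^2)\jx^2$. Hence $-\jx$ and $-\alpha\ln\jx$ are admissible choices of $\psi_\ini$ in Assumption \ref{ass:1}, with $p=\infty$ and $\delta_\ini<1$. Likewise, $-\jx^\alpha+\beta\ln\jx$ is admissible in Assumption \ref{ass:2} for $0<\alpha\le2$ and $\beta\in\R$.

We turn to Assumption \ref{ass:3}. Differentiating $D_t\psi=-\Delta\phi$ gives
\begin{equation}\label{eq:DQ}
 -4D_tQ=\Delta^2\phi+2\nabla^2\phi:\nabla^2\psi+2\nabla\Delta\phi\cdot\nabla\psi+(\nabla^2\phi)\nabla\psi\cdot\nabla\psi .
\end{equation}

\begin{lem}\label{lem:suff}
Let $(\psi,\phi)\in\mathcal C^3\times\mathcal C^4$ be a real solution to \eqref{eq:euler} on $[0,T]\times\R^d$, with $\nabla^2\psi,\nabla^2\phi,\nabla^3\phi,\nabla^4\phi$ bounded. If $\jx^\alpha e^{\psi_\ini}\in L^1$ for some $\alpha>0$, then Assumption \ref{ass:3} holds.
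\end{lem}

\begin{proof}
The bound on $\jx^{-1}\nabla\psi$ is clear. By H\"older's inequality, $\rho(0)^\theta\in L^1$ for some $\theta\in(0,1)$. We have $\rho(t,X_t)\det\nabla X_t=\rho(0)$, and $\det\nabla X_t$ is bounded from above and below. Hence $\int\rho(t)^\theta\le C$.

Let $L>0$ bound $\nabla^2\psi$, so that $\psi(x+y)\ge\psi(x)+y\cdot\nabla\psi(x)-\frac L2|y|^2$. Multiply by $\theta$, exponentiate and integrate in $y$. This gives $\rho\,e^{|\nabla\psi|^2/(2L)}\le C$. By \eqref{eq:DQ}, $G\le C_2(1+|\nabla\psi|^2)$. With $\kappa=(1-\theta)/(2LC_2)$, we conclude that $\rho\,e^{\kappa G}\le C\rho^\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:defoc}]
We use the classical theory of quasilinear symmetric hyperbolic systems \cite{Kat,Maj}: for $k>\frac d2+1$, data in $H^k$ generate a unique solution in $\mathcal C([0,T],H^k)$, with $T>0$ controlled by the norms of the data and coefficients, and the speed of propagation is finite. The unknowns $\tilde\psi=\psi-\psi_\ini$ and $v$ satisfy
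\begin{equation*}
 (\partial_t+v\cdot\nabla)\tilde\psi+\divg v=-v\cdot\nabla\psi_\ini,\qquad(\partial_t+v\cdot\nabla)v+\lambda\nabla\tilde\psi=-\lambda\nabla\psi_\ini ,
\end{equation*}
a system which is symmetrized by $\operatorname{diag}(\lambda,1,\dots,1)$.

In case (a), we get a maximal solution $(\tilde\psi,v)\in\mathcal C([0,T^*),H^k)$. In case (b), we cut off $\nabla\phi_\ini$ and $\nabla\psi_\ini$ around each unit ball and glue the solutions by finite speed of propagation. This gives a maximal solution whose $H^k$ norms on unit balls are uniformly bounded, locally in time. In case (c), \eqref{eq:euler} reduces to a differential system on quadratic polynomials. The difference with this polynomial solution satisfies a symmetric hyperbolic system which has smooth coefficients, compactly supported data, and $0$ as a solution. Cutting off the coefficients and using finite speed of propagation, we get a maximal smooth solution which equals the polynomial one outside a compact set, locally in time.

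In each case $(\psi,v)$ is of class $\mathcal C^3$, and $v$ remains irrotational because its curl solves a linear homogeneous transport equation. Thus $\phi=\phi_\ini-\int_0^t(\frac12|v|^2+\lambda\psi)\diff s$ satisfies $\nabla\phi=v$ and is of class $\mathcal C^4$.

Let $T<T^*$. In cases (a) and (b), $\nabla^2\phi$ and $\nabla\psi$ are bounded, and so is $G$ by \eqref{eq:DQ}. In case (a), moreover, $\rho$ is bounded and $G\in L^\infty_TL^2$. In case (b), the mass is finite and conserved. In case (c), Lemma \ref{lem:suff} applies. Assumption \ref{ass:3} therefore holds in all three cases.
\end{proof}

\end{document}
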